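\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dpr}{D_{\mathrm{pr}}}
\newcommand{\Dmar}{D_{\mathrm{mar}}}
\newcommand{\Dpost}{D_{\mathrm{post}}}
\allowdisplaybreaks

\begin{document}

\title{\bf Sharp Truncation Bounds for the Nested Atoms Model with Application to Population-Scale Single-Cell Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the error made when the nested atoms model (NAM) is truncated at $K$ group clusters and $L$ observational clusters. The available bounds for this model and its relatives are one-sided. We determine the total variation error of the truncated prior up to constants that depend only on the concentration parameters $\alpha$ and $\beta$. The result holds for every number of groups, all group sizes and all $K$ and $L$. For a fixed sample the error has order $\{\alpha/(\alpha+2)\}^K+\{\beta/(\beta+2)\}^L$, which is exponentially smaller than the known bound. For Gaussian kernels with normal-Wishart base measures, the marginal distribution of the data has the same error up to a power of the logarithm of the sample size. Such a factor is unavoidable, and our power is optimal in dimension one. With $J$ groups and $N$ observations, the levels $K=\alpha\log J$ and $L=\beta\log N$ are necessary and sufficient to first order. Under gamma priors on $\alpha$ and $\beta$, we find the exact order for a fixed sample and show that the decay is no longer exponential.
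\end{abstract}

\section{Introduction}
\subsection{Motivating Application: Truncation in the OneK1K Analysis}
\citet{NAM} introduced the nested atoms model (NAM) to cluster donors and their cells jointly in the OneK1K study \citep{Yazar}. The model has infinitely many clusters at both levels. To handle $961$ donors and $929{,}817$ cells, they retain at most $K=50$ clusters of donors and $L=50$ clusters of cells. Their Propositions 4 and 5 support this step by bounding the effect of truncation on the prior, on the marginal distribution of the data, and on the posterior.

An upper bound can certify a truncation level, but it cannot tell whether a smaller level would do. The bound is also stated for fixed concentration parameters, whereas the fitted model gives them gamma priors. Our goal is to find the actual size of the error.

\subsection{Literature Review on Truncation Error}
For the Dirichlet process (DP), \citet{IZ} computed the moments of the discarded stick-breaking mass, and \citet{IJ1,IJ2} bounded the error by the probability that some observation falls in that mass. \citet{Campbell} gained a factor of two and treated general random measures. Bounds of the same type were obtained for the nested DP \citep{nDP}, the common atoms model (CAM; \citealp{CAM}), the enriched DP \citep{Burns,Bhadra}, and the NAM. For a fixed sample, all of these DP-based bounds decay like the mean of the discarded mass, and they come without matching lower bounds.

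Lower bounds are known for related questions. \citet{Nguyen} give upper and lower bounds for independent finite approximations, which are a different scheme. More recently, \citet{Ascolani} showed that order $\log n$ components are necessary and sufficient to reproduce the posterior clustering of a DP location mixture when $n$ observations come from a fixed finite mixture. We average over the model instead, as in the bounds above, and neither result implies the other. For a single DP, the number of clusters and the largest stick-breaking label both grow like $\alpha\log n$ \citep{Korwar,PY}. This already locates the threshold for a single DP prior, although it does not give the order of the error.

\subsection{Main Contributions}
Our main result, Proposition~\ref{prp:main}, replaces the bound of \citet{NAM} by an explicit quantity $\Delta$ that bounds the prior error from above and below. It requires no relation between the sample sizes and the truncation levels, and the groups may be arbitrarily unbalanced. To our knowledge, it is new even for one group, where the model is a DP mixture. We then ask whether the distribution of the data also has error of order $\Delta$. For the Gaussian NAM this is false in general, but it is true up to a logarithmic factor. Finally, we find the truncation levels that large samples require and treat gamma priors.

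Section~\ref{sec:back} recalls the model and the existing bound. Section~\ref{sec:results} states the results, Section~\ref{sec:app} evaluates them at the OneK1K design, and Section~\ref{sec:concl} describes what remains open. All proofs are in the Supplementary Materials.

\section{Backgrounds}\label{sec:back}
\subsection{Nested Atoms Model (NAM)}
There are $J\ge1$ groups, numbered so that their sizes satisfy $n_1\ge\dots\ge n_J\ge1$. We assume $N=\sum_jn_j\ge2$. A sequence has the $\mathrm{GEM}(\gamma)$ distribution if its $l$-th term is $u_l\prod_{s<l}(1-u_s)$, where the sticks $u_l$ are independent and identically distributed (iid) $\mathrm{Beta}(1,\gamma)$ variables.

Independently, let $\bm\pi\sim\mathrm{GEM}(\alpha)$, $\bm\omega_k\sim\mathrm{GEM}(\beta)$, $\theta^x_k\sim H^x$ and $\theta^y_l\sim H^y$ for $k,l\ge1$. Here $H^x$ and $H^y$ are non-atomic distributions on Polish spaces. The labels and the data $\bm z=(\bm x,\bm y)$ are then drawn, conditionally independently at each stage, as
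\[
S_j\sim\bm\pi,\qquad M_{ji}\sim\bm\omega_{S_j},\qquad
\bm x_j\sim F^x(\cdot\mid\theta^x_{S_j}),\qquad \bm y_{ji}\sim F^y(\cdot\mid\theta^y_{M_{ji}}).
\]
Ties among the $S_j$ define the group clusters (GCs), and ties among the $M_{ji}$ define the observational clusters (OCs). We write $\bm\theta=(\theta^x_{S_j},\theta^y_{M_{ji}})_{j,i}$. The parameters $\alpha,\beta>0$ are fixed except in Section~\ref{sec:gamma}.

In the \emph{Gaussian NAM}, $F^y(\cdot\mid\bm\mu,\bm\Lambda)=\mathcal N_p(\bm\mu,\bm\Lambda^{-1})$ and $H^y$ is normal-Wishart. That is, $\bm\Lambda$ is Wishart with $\nu_0^y>p-1$ degrees of freedom and scale $\bm\Psi_0^y$, and $\bm\mu\mid\bm\Lambda\sim\mathcal N_p(\bm\mu_0^y,(\lambda_0^y\bm\Lambda)^{-1})$. The pair $(F^x,H^x)$ has the same form in dimension $q$. We put $\nu^y=\nu_0^y-p+1$ and $\nu^x=\nu_0^x-q+1$.

\subsection{Truncated NAM}
The truncated model sets the $K$-th stick of $\bm\pi$ and the $L$-th stick of each $\bm\omega_k$ equal to one. Equivalently, each draw from $\bm\pi$ is capped at $K$, and each draw from an $\bm\omega_k$ is capped at $L$. Let $P^{K,L}$, $m^{K,L}$ and $\Pi^{K,L}(\cdot\mid\bm z)$ be the resulting prior of $\bm\theta$, marginal distribution of $\bm z$, and posterior of $\bm\theta$. Where the marginal density vanishes, we take the posterior to be the prior.

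With $\|\cdot\|$ denoting total variation distance, which is half the $L^1$ distance, the three errors are
\begin{gather*}
\Dpr=\|P^{K,L}-P^{\infty,\infty}\|,\qquad \Dmar=\|m^{K,L}-m^{\infty,\infty}\|,\\
\Dpost=\int\|\Pi^{K,L}(\cdot\mid\bm z)-\Pi^{\infty,\infty}(\cdot\mid\bm z)\|\,m^{\infty,\infty}(d\bm z).
\end{gather*}
For $r>0$, let
\[
\varrho^x_r=\Big(\frac{\alpha}{\alpha+r}\Big)^{K-1},\qquad \varrho^y_r=\Big(\frac{\beta}{\beta+r}\Big)^{L-1}.
\]
In this notation, \citet{NAM} state that
\begin{equation}\label{eq:old}
\Dmar\le\Dpr\le2\big[1-(1-\varrho^x_1)^J(1-\varrho^y_1)^N\big],
\end{equation}
and that $\Dpost$ is at most a constant times the right side. That side has order $\min\{1,J\varrho^x_1+N\varrho^y_1\}$.

\section{Sharp Truncation Approximation Bounds}\label{sec:results}
\subsection{The Prior and the Posterior}
Let $\Gamma_k$ be a sum of $k$ independent standard exponential variables. The mass left by the first $k-1$ sticks of a $\mathrm{GEM}(\gamma)$ sequence is distributed as $R_{\gamma,k}=\exp(-\Gamma_{k-1}/\gamma)$. For $x\ge1$, define $h_{\gamma,k}(x)=\E\min(1,xR_{\gamma,k})^2$. Exponential tilting gives the closed form
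\begin{equation}\label{eq:h}
h_{\gamma,k}(x)=\PP(\Gamma_{k-1}\le\gamma\log x)+x^2\Big(\frac{\gamma}{\gamma+2}\Big)^{k-1}\PP\big(\Gamma_{k-1}>(\gamma+2)\log x\big).
\end{equation}
The group sizes enter through $\tilde n_j=j^{-1}\sum_{i=1}^J\min(n_i,n_j)$. Note that $\tilde n_1=N$ and $\tilde n_j\le N/j$, with equality when all groups have the same size. Set
\[
\Delta^x=\mathbf 1\{J\ge2\}\,h_{\alpha,K}(J),\qquad
\Delta^y=\min\Big\{1,\sum_{j=1}^J\frac{h_{\beta,L}(\tilde n_j)}{j}\Big\},\qquad
\Delta=\Delta^x+\Delta^y.
\]
The first proposition identifies $\Delta$ as the order of the error.

\begin{prp}\label{prp:main}
There is a constant $c>0$, depending only on $\alpha$ and $\beta$, such that for all $J$, $n_1,\dots,n_J$, $K$ and $L$,
\begin{equation}\label{eq:main}
c\,\Delta\le\Dpr\le\Delta^x+41\max(1,\alpha)^2\,\Delta^y .
\end{equation}
In addition,
\begin{equation}\label{eq:simple}
\Dpr\le\binom J2\varrho^x_2+\binom N2\varrho^y_2 .
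\end{equation}
For all kernels, $\Dmar\le\Dpr$ and $|\Dpost-\Dpr|\le\Dmar$. Hence $\Dmar+\Dpost$ also lies between two constant multiples of $\Delta$.
\end{prp}

The gain over \eqref{eq:old} arises because a single label beyond the truncation level is only renamed. The clustering cannot change unless at least two labels lie there. The lower bound shows that this event leaves a detectable trace in the clustering, however many GCs share the atoms.

For a fixed design with $J\ge2$, \eqref{eq:h} shows that $\Delta$ has order $\varrho^x_2+\varrho^y_2$. For $\alpha=\beta=1$ and $K=L$, the true rate is therefore $3^{-K}$, while \eqref{eq:old} gives $2^{-K}$. More generally, since $\min(1,y)^2\le y^r$ for $0<r\le2$,
\begin{equation}\label{eq:chernoff}
\Delta\le J^r\varrho^x_r+(1+1/s)N^s\varrho^y_s\qquad\text{for all }r,s\in(0,2].
\end{equation}
The order of \eqref{eq:old} corresponds to the choice $r=s=1$. The upper bounds on $\Dmar$ pass to the CAM, which is the marginal model for $\bm y$.

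\subsection{The Marginal Distribution under Gaussian Kernels}
The data reveal the clustering only partially, so $\Dmar$ could be far smaller than $\Dpr$. The next proposition limits the difference.

\begin{prp}\label{prp:gauss}
In the Gaussian NAM, the following hold with positive constants depending only on $\alpha$, $\beta$, $H^x$ and $H^y$.
\begin{enumerate}
\item[(a)] For all $J$, $n_1,\dots,n_J$, $K$ and $L$,
\[
\Dmar\ge c\left\{\frac{\Delta^x}{(1+\log J)^{1+\nu^x/2}}+\frac{\Delta^y}{(1+\log N)^{1+\nu^y/2}}\right\}.
\]
\item[(b)] For $J=1$ and every $N\ge2$,
\[
\limsup_{L\to\infty}\frac{\Dmar}{\Delta}\le\frac{C}{(\log N)^{\nu^y/\nu^y_0+\nu^y/2}}.
\]
\end{enumerate}
\end{prp}

By (a), the fixed-sample rate found above is also exact for the data. By (b), no inequality $\Dmar\ge c\Delta$ holds uniformly in $N$. When $p=1$ we have $\nu^y=\nu_0^y$, so the power of $\log N$ in (a) is optimal.

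Part (a) also bears on the customary approximation $4Ne^{-(L-1)/\beta}$ to the $L^1$ bound for a DP mixture \citep{IJ1}. This expression is not a valid bound for all $\beta$. At $\beta=1/2$ it decays like $e^{-2L}$, while the actual error has the larger order $5^{-L}$.

\subsection{Truncation Levels for Large Samples}
We now let the design and the truncation levels grow together.

\begin{prp}\label{prp:levels}
Let $J\to\infty$, with arbitrary group sizes, and fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] If $K\ge(1+\epsilon)\alpha\log J$ and $L\ge(1+\epsilon)\beta\log N$, then all three errors tend to zero.
\item[(b)] If $K\le(1-\epsilon)\alpha\log J$ or $L\le(1-\epsilon)\beta\log N$, then $\Dpr\to1$ and, for all kernels, $\Dpost\to1$. In the Gaussian NAM, $\liminf\Dmar>0$.
\item[(c)] For $\Dpr\to0$ it is necessary that $(K-\alpha\log J)/\sqrt{\log J}\to\infty$. Suppose that this holds and that, for a fixed $\kappa>0$,
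\[
L=\beta\log N+\sqrt{\kappa\beta\log N\,\log\log N}+O(1).
\]
If $\kappa>1$, then $\Dpr\to0$. If $\kappa<1$, the groups have equal sizes and $\log J\ge\sqrt{\log N}$, then $\liminf\Dpr>0$.
\end{enumerate}
\end{prp}

For comparison, \eqref{eq:old} tends to zero only when $K$ exceeds $\log J/\log(1+1/\alpha)$ and $L$ exceeds $\log N/\log(1+1/\beta)$. At $\alpha=\beta=1$, these levels are $44\%$ larger than necessary. The iterated logarithm in (c) is due to nesting: many GCs have nearly $N$ observations on the logarithmic scale, and $L$ must accommodate all of them.

\subsection{Gamma Priors on the Concentration Parameters}\label{sec:gamma}
Let $\alpha\sim\mathrm{Gamma}(a_\alpha,b_\alpha)$ and $\beta\sim\mathrm{Gamma}(a_\beta,b_\beta)$ be independent, with rates $b_\alpha$ and $b_\beta$. We integrate them out of both models before computing the errors.

\begin{prp}\label{prp:gamma}
\begin{enumerate}
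\item[(a)] Fix a design with $J\ge2$ and $n_1\ge2$. Then $\Dpr$ lies between two positive multiples, independent of $K$ and $L$, of
\[
K^{a_\alpha/2-1/4}e^{-2\sqrt{2b_\alpha K}}+L^{a_\beta/2-1/4}e^{-2\sqrt{2b_\beta L}}.
\]
In the Gaussian NAM, the same is true of $\Dmar$.
\item[(b)] If $J\to\infty$, $K/\log J\to\kappa^x$ and $L/\log N\to\kappa^y$, where $\kappa^x,\kappa^y\in[0,\infty]$, then
\[
\Dpr\to1-\PP(\alpha\le\kappa^x)\,\PP(\beta\le\kappa^y).
\]
\end{enumerate}
\end{prp}

Exponential accuracy is thus lost under gamma priors, and no fixed multiples of $\log J$ and $\log N$ make the prior error vanish.

\section{Application to the OneK1K Design}\label{sec:app}
Take $J=961$, $N=929{,}817$ and $K=L=50$. For $\alpha=\beta=1$, the bound \eqref{eq:old} is about $3.3\times10^{-9}$, and \eqref{eq:simple} is below $1.9\times10^{-12}$.

If instead both parameters have $\mathrm{Gamma}(1,1)$ priors, the limit in Proposition~\ref{prp:gamma}(b), evaluated at $\kappa^x=50/\log J$ and $\kappa^y=50/\log N$, is about $0.027$. This figure is a limit evaluated at finite values and is not a bound. It suggests that the upper tail of the prior on $\beta$ governs the prior error in this design.

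\section{Conclusion}\label{sec:concl}
We have determined the order of the truncation error of the NAM prior for all designs and truncation levels, together with its consequences for the data and the posterior. Two questions remain open. For $p>1$, we have only placed the optimal power of $\log N$ in Proposition~\ref{prp:gauss} between $\nu^y/\nu_0^y+\nu^y/2$ and $1+\nu^y/2$. We have also not optimized the dependence of the constants on $\alpha$ and $\beta$. Like \eqref{eq:old}, our results concern truncation alone and do not measure the further error of a mean-field approximation.

\clearpage
\appendix
\section*{Supplementary Materials}

Throughout, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise, they depend only on the concentration parameters and the base measures. We write $\bar\gamma=\max(1,\gamma)$, and note that $u\sim\mathrm{Beta}(1,\gamma)$ satisfies $\PP(u\le x)\le\bar\gamma x$.

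\section{Proofs of the Bounds for the Prior and the Posterior}\label{sec:A}
\subsection{The Labels Beyond the Truncation Level}\label{sec:chain}
Take $r$ independent $\mathrm{GEM}(\gamma)$ sequences and draw a fixed number of labels from each, with $n\ge2$ draws in all. This describes the $M_{ji}$ given $(S_j)$, with $\gamma=\beta$ and $n=N$. It also describes the $S_j$, with $\gamma=\alpha$, $r=1$, $n=J$ and $K$ in place of $L$.

Let $t_{lk}$ count the draws from sequence $k$ whose label is at least $l$. Put $\bm t_l=(t_{lk})_{k\le r}$ and $t_l=\sum_kt_{lk}$, so that $d_l=t_l-t_{l+1}$ draws have label $l$. As in the Bernoulli sieve \citep{Gnedin}, $(\bm t_l)$ is a time-homogeneous Markov chain. Its coordinates decrease by independent $\mathrm{Bin}(t_{lk},u_k)$ amounts, with fresh iid sticks $u_k\sim\mathrm{Beta}(1,\gamma)$ at each step. Let $(\mathcal F_l)$ be its filtration, and define
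\[
T=t_L,\qquad U=\#\{l<L:d_l=1\},\qquad V=\#\{l<L:d_l\ge1\}.
\]
Let $\mathcal B$ be the event that $d_l=1$ for some $l\ge L$.

\begin{lemma}\label{lem:chain}
Let $\rho=\gamma/(1+\gamma)$ and $C_\gamma=e\bar\gamma\rho^{-2}$. Whatever $r$ and the numbers of draws,
\begin{enumerate}
\item[(a)] $\PP(\mathcal B\mid\mathcal F_L)\ge\rho$ on $\{T\ge2\}$;
\item[(b)] $\E[U\mid T\ge2]\le20C_\gamma^2$ and $\E[V\mid T\ge2]\le8C_\gamma(1+\log n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i\ge1$ we have $i\,\E[u^{i-1}(1-u)]=\gamma\,\E u^i$. Thus a nonzero coordinate is $\gamma$ times as likely to move to $1$ as to $0$. From any state with total at least two, the next total is therefore at least $\gamma$ times as likely to be $1$ as to be $0$. Since $t_l\to0$ almost surely, the first total below two equals one with conditional probability at least $\rho$. The remaining draw then has a label of its own.

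(b) Write $\PP^*=\PP(\cdot\mid T\ge2)$, and let $g_l(\bm t)$ be the probability that at least two draws remain after $L-l$ steps from the state $\bm t$. This function increases in $\bm t$. Two given draws both survive a step with probability $\E(1-u)^2\ge\rho^2$ or $\rho^2$, according as they come from the same sequence or not. Applying this at the last step gives $g_l(\bm t)\ge\rho^2g_{l+1}(\bm t)$. Hence, for $l<L$, the transition from $\bm t$ to $\bm t'$ under $\PP^*$ has density
\[
g_{l+1}(\bm t')/g_l(\bm t)\le\rho^{-2}
\]
with respect to the original transition.

For $0<s\le1$ and $t_l\ge1$, convexity of the exponential gives
\[
\E[(1-s)^{d_l}\mid\mathcal F_l]\le\E\Big[\exp\Big(-s\sum_kt_{lk}u_k\Big)\Bigm|\mathcal F_l\Big]\le\E[e^{-st_lu_1}\mid\mathcal F_l]\le\frac{\bar\gamma}{st_l}.
\]
Take $s=1/(i+1)$, and use Markov's inequality and the density bound. For all integers $i\ge0$ and $l<L$, we get
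\[
\PP^*(d_l\le i\mid\mathcal F_l)\le C_\gamma(i+1)/t_l .
\]
On $\{t_l\ge4C_\gamma\}$, it follows that
\[
\E^*[d_l\mid\mathcal F_l]\ge\sum_{i\ge1}\Big(1-\frac{C_\gamma i}{t_l}\Big)_+\ge\frac{t_l}{2C_\gamma}-1\ge\frac{t_l}{4C_\gamma}.
\]
On the same event, therefore,
\[
1\le4C_\gamma\,\E^*[d_l/t_l\mid\mathcal F_l],\qquad
\PP^*(d_l=1\mid\mathcal F_l)\le\frac{2C_\gamma}{t_l}\le8C_\gamma^2\,\E^*[d_l/t_l^2\mid\mathcal F_l].
\]
Along every path, $\sum_{l<L}d_l/t_l\le\sum_{i\le n}i^{-1}\le1+\log n$ and $\sum_{l<L}d_l/t_l^2\le\sum_ii^{-2}<2$. Moreover, fewer than $4C_\gamma$ indices have both $t_l<4C_\gamma$ and $d_l\ge1$. Summing over $l<L$ gives $\E^*U\le4C_\gamma+16C_\gamma^2$ and $\E^*V\le4C_\gamma+4C_\gamma(1+\log n)$.
\end{proof}

\subsection{The Probability of Two Such Labels}
In the untruncated model, let $\tau^x$ be the probability that at least two of the $S_j$ are $\ge K$. Let $\tau^y$ be the probability that at least two of the $M_{ji}$ are $\ge L$.

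\begin{lemma}\label{lem:tau}
We have $\Delta^x/25\le\tau^x\le\Delta^x$ and $c\Delta^y\le\tau^y\le41\bar\alpha^2\Delta^y$.
\end{lemma}

\begin{proof}
For $n\ge2$ and $R\in[0,1]$,
\begin{equation}\label{eq:bin}
\tfrac1{25}\min(1,nR)^2\le\PP(\mathrm{Bin}(n,R)\ge2)\le\min(1,nR)^2 .
\end{equation}
The right side is a union bound. For the left side, take two disjoint sets of $\lfloor n/2\rfloor\ge n/3$ trials. Each contains a success with probability at least $(1-e^{-1})\min(1,nR)/3$. This proves the claim for $\tau^x$.

Now write $R=R_{\beta,L}$, $h=h_{\beta,L}$ and $h_1(x)=\E\min(1,xR)$, and put
\[
\Sigma=\sum_jh(\tilde n_j)/j,\qquad \Sigma_1=\sum_jh_1(\tilde n_j)/j .
\]
Both $h$ and $h_1$ are increasing, with $h(ax)\le a^2h(x)$ and $h_1(ax)\le ah_1(x)$ for $a\ge1$.

\emph{Step 1: the sizes of the GCs.} We generate the GCs by the urn scheme of \citet{BM}. Independently over $j$, group $j$ is a root ($I_j=1$) with probability $\xi_j=\alpha/(\alpha+j-1)$. Otherwise it attaches to a uniformly chosen earlier group. The trees of this forest are the GCs, and $\min(1,\alpha)/j\le\xi_j\le\bar\alpha/j$.

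Let $X_j=n_j+Y_j$, where $Y_j$ counts the observations in the descendants of $j$. Then $X_j$ is independent of $I_j$. The descendants of $j$ follow a P\'olya urn with initial weights $1$ and $\alpha+j-1$. So one given later group is a descendant with probability $1/(\alpha+j)$, and two given later groups both are with probability at most $2/j^2$. Put $s_j=j^{-1}\sum_{i>j}n_i$, so that $\tilde n_j=n_j+s_j$. Since $n_i\le n_j$ for $i>j$,
\begin{equation}\label{eq:mom}
\frac{s_j}{1+\alpha}\le\E Y_j\le s_j,\qquad \E Y_j^2\le n_js_j+2s_j^2,\qquad \E X_j^2\le2\tilde n_j^2 .
\end{equation}

\emph{Step 2: the upper bound.} Two labels $\ge L$ come either from one GC or from two different GCs, and different GCs have independent weights. Hence
\[
\tau^y\le\sum_j\xi_j\,\E h(X_j)+\sum_{j<j'}\xi_j\xi_{j'}\,\E[h_1(X_j)h_1(X_{j'})\mid I_j=I_{j'}=1].
\]
The conditioning leaves the law of $X_{j'}$ unchanged. It makes $X_j$ stochastically smaller, because it only deletes the edge from $j'$ to its parent. By \eqref{eq:mom}, $\E\max(1,X_j/\tilde n_j)^2\le3$. The Cauchy--Schwarz inequality now gives
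\[
\tau^y\le3\bar\alpha\Sigma+\tfrac32\bar\alpha^2\Sigma_1^2 .
\]

To compare $\Sigma_1$ with $\Sigma$, put $w_j=\min(1,\tilde n_jR)$, $W_1=\sum_jw_j/j$ and $W_2=\sum_jw_j^2/j$. Note that $j\tilde n_j$ is nonincreasing. Let $j_0$ be the first index with $w_{j_0}<1$, if there is one. The terms with $j\ge j_0$ contribute at most $w_{j_0}j_0\sum_{j\ge j_0}j^{-2}\le2w_{j_0}$ to $W_1$, and the terms with $w_j=1$ contribute at most $W_2$. If $w_1<1$, this gives $W_1\le2\sqrt{W_2}$. If $w_1=1$, then $W_2\ge1$ and so $W_1\le3W_2$. Taking expectations, $\Sigma_1\le2\sqrt\Sigma+3\Sigma$.

If $\Sigma\le1$, we conclude that $\Sigma_1^2\le25\Sigma$ and $\tau^y\le41\bar\alpha^2\Sigma$. If $\Sigma>1$, then $\Delta^y=1$ and the bound is trivial.

\emph{Step 3: the lower bound.} Let $\mathcal J=\{j:\tilde n_j\ge2\}$, which contains $1$. An index outside $\mathcal J$ has $n_j=1$ and $j>J/2$. Since $\sum_{J/2<j\le J}1/j\le1$, such indices contribute at most $h(N)$ to $\Sigma$. This is the term $j=1$, so $\mathcal J$ accounts for at least half of $\Sigma$.

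For $j\in\mathcal J$, let $e_j=\max\{2,\lceil\tilde n_j/(4+4\alpha)\rceil\}$. We claim that
\[
\PP(X_j\ge e_j)\ge c_0:=\frac1{12(1+\alpha)^2}.
\]
If $s_j<n_j$, then $n_j>\tilde n_j/2\ge1$, so $n_j\ge e_j$. If $s_j\ge n_j$, then $\E Y_j^2\le3s_j^2$. By the Paley--Zygmund inequality, with probability at least $c_0$ we have $Y_j\ge\E Y_j/2\ge\tilde n_j/(4+4\alpha)$. On that event the integer $Y_j$ is positive, so $X_j\ge e_j$.

Let $Z$ count the roots $j\in\mathcal J$ such that $X_j\ge e_j$ and at least two of the first $e_j$ observations in the tree of $j$ have labels $\ge L$. Put
\[
\lambda=\sum_{j\in\mathcal J}\xi_j\,\E\,\PP(\mathrm{Bin}(e_j,R)\ge2\mid R).
\]
Then $\E Z\ge c_0\lambda$. Dropping the conditions $X_j\ge e_j$ and using independence gives $\E Z^2\le\lambda+\lambda^2$. Therefore
\[
\tau^y\ge\PP(Z\ge1)\ge\frac{(\E Z)^2}{\E Z^2}\ge\frac{c_0^2\lambda}{1+\lambda}.
\]
Finally, \eqref{eq:bin} and $h(e_j)\ge h(\tilde n_j)/(4+4\alpha)^2$ give $\lambda\ge c\Sigma$.
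\end{proof}

\subsection{Proof of Proposition~\ref{prp:main}}
In every version of the model, $\bm\theta$ is obtained by assigning iid atoms to the blocks of the GC and OC partitions. As the base measures are non-atomic, $\bm\theta$ also determines both partitions. So it suffices to compare the laws of the partitions. We couple them by capping the labels, as in \citet{IJ1}.

\emph{Upper bounds.} Capping the $S_j$ at $K$ preserves the GC partition when at most one of them is $\ge K$. Given that partition, the law of the OC partition does not depend on $K$, since the $\bm\omega_k$ are iid. Likewise, capping the $M_{ji}$ preserves the OC partition when at most one of them is $\ge L$. Thus
\begin{equation}\label{eq:couple}
\|P^{K,L}-P^{\infty,L}\|\le\tau^x,\qquad \|P^{\infty,L}-P^{\infty,\infty}\|\le\tau^y .
\end{equation}
Lemma~\ref{lem:tau} gives the upper bound in \eqref{eq:main}. Two given $S_j$ are both $\ge K$ with probability $\varrho_2^x$. Two given $M_{ji}$ are both $\ge L$ with probability at most $\max\{\varrho_2^y,(\varrho_1^y)^2\}=\varrho_2^y$. A union bound gives \eqref{eq:simple}.

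\emph{Lower bound.} In the setting of Section~\ref{sec:chain}, consider the statistic
\[
\psi=\frac1{1+\text{number of singleton blocks}}\in(0,1].
\]
Capping at $L$ does not change $\psi$ when $T\le1$. When $T\ge2$, the capped partition has exactly $U$ singletons. The uncapped one has at least $U$, and at least $U+1$ on $\mathcal B$. So capping never decreases $\psi$, and on $\{T\ge2\}\cap\mathcal B$ it increases $\psi$ by at least $(2+U)^{-2}$. By Lemma~\ref{lem:chain} and Jensen's inequality, capping increases $\E\psi$ by at least
\[
\rho\,(2+20C_\gamma^2)^{-2}\,\PP(T\ge2).
\]

Applying this to the GC partition gives $\Dpr\ge c\tau^x$, which is trivial if $J=1$. Applying it to the OC partition given $(S_j)$, and averaging, gives $\|P^{\infty,L}-P^{\infty,\infty}\|\ge c\tau^y$. By \eqref{eq:couple}, $\Dpr\ge c\tau^y-\tau^x$. Combining the two inequalities yields $\Dpr\ge c(\tau^x+\tau^y)$, and Lemma~\ref{lem:tau} completes \eqref{eq:main}.

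\emph{Data and posterior.} The two joint laws of $(\bm\theta,\bm z)$ share their kernels, so they are at distance $\Dpr$. In particular $\Dmar\le\Dpr$. The law $m^{\infty,\infty}(d\bm z)\Pi^{K,L}(d\bm\theta\mid\bm z)$ is at distance $\Dmar$ from the truncated joint law and at distance $\Dpost$ from the untruncated one. The triangle inequality gives $|\Dpost-\Dpr|\le\Dmar$. \qed

\section{Proofs of the Bounds for Gaussian Kernels}
We drop the superscript $y$ from the kernel and the base measure. Two standard facts about the Wishart distribution are needed \citep[Section 3.2]{Muirhead}. A diagonal entry of $\bm\Lambda^{-1}$ is a constant divided by a $\chi^2_\nu$ variable, where $\nu=\nu_0-p+1$. For a fixed $\bm v\ne0$, the ratio $\bm v^T\bm\Lambda\bm v/\bm v^T\bm\Psi_0\bm v$ has the $\chi^2_{\nu_0}$ distribution.

For a Borel set $A$, let $W=F(A\mid\theta)$ with $\theta\sim H$. Put $\phi(i)=\E W^i$, with $\phi(0)=1$. Powers of a nonnegative variable are positively correlated, so
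\begin{equation}\label{eq:super}
\phi(i+i')\ge\phi(i)\phi(i').
\end{equation}

\begin{lemma}\label{lem:set}
Let $n\ge2$ and $\ell=1+\log n$. There is a set $A$ for which
\begin{enumerate}
\item[(a)] $\phi(i)\ge1-1/(2\ell)\ge2^{-1/\ell}$ for $i\le n$;
\item[(b)] $\phi(i)-\phi(1)\phi(i-1)\ge c\,\ell^{-1-\nu/2}$ for $2\le i\le n$;
\item[(c)] for each fixed $\delta\in(0,1)$ and all large $n$, $\phi(i)\le1-c_\delta/\ell$ for $i\ge n^\delta$, where $c_\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the set of points whose first coordinate is within $t=C_0\ell^{1/2+1/\nu}$ of that of $\bm\mu_0$, where $C_0\ge1$. For draws sharing one atom, the centered first coordinates have the form $\sigma(\zeta+Z_i)$. Here $\sigma^2=(\bm\Lambda^{-1})_{11}$, $\zeta\sim\mathcal N(0,1/\lambda_0)$ and $Z_i\sim\mathcal N(0,1)$ are all independent. By the first Wishart fact, $\PP(\sigma>s)\le Cs^{-\nu}$ for $s>0$, and $\PP(\sigma>s)\ge cs^{-\nu}$ for $s\ge1$. Consequently,
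\[
1-\phi(n)=\PP\Big(\sigma\max_{i\le n}|\zeta+Z_i|>t\Big)\le Ct^{-\nu}\,\E\max_{i\le n}|\zeta+Z_i|^\nu\le\frac{C}{C_0^\nu\,\ell}.
\]
A large fixed $C_0$ gives (a).

For (b), let $W'$ be an independent copy of $W$. Then
\[
\phi(i)-\phi(1)\phi(i-1)=\tfrac12\,\E\big[(W-W')(W^{i-1}-W'^{\,i-1})\big],
\]
and the integrand is nonnegative. It is at least $1/36$ when $W^n\ge1/3$ and $W'\le1/6$. Since $\E W^n\ge1/2$, the first event has probability at least $1/4$. Since $W\le t/\sigma$, the second has probability at least $\PP(\sigma\ge6t)\ge c\ell^{-1-\nu/2}$.

For (c), the maximum of at least $n^\delta$ variables $|\zeta+Z_i|$ exceeds $\sqrt{\delta\ell}$ with probability at least $1/2$ once $n$ is large. Hence $1-\phi(i)\ge\frac12\PP(\sigma>t/\sqrt{\delta\ell})\ge c_\delta/\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:gauss}(a)}
Let $\mathcal E$ be the event that every $\bm y_{ji}$ lies in $A$. Fix the atoms and the GC partition. The conditional probability of $\mathcal E$ is then a product over the GCs, in which a GC with $i$ observations contributes the $i$-th moment of $\sum_l\omega_{l}F(A\mid\theta_l)$ over the truncated weights. As in \eqref{eq:super}, merging GCs can only increase this product. Therefore $m^{K,L}(\mathcal E)\ge m^{\infty,L}(\mathcal E)$.

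Given the OC partition instead, the probability of $\mathcal E$ is the product of $\phi$ over the block sizes. In the notation of Section~\ref{sec:chain}, we obtain
\begin{equation}\label{eq:key}
\Dmar\ge m^{\infty,L}(\mathcal E)-m^{\infty,\infty}(\mathcal E)
=\E\Big[\prod_{l<L}\phi(d_l)\Big\{\phi(T)-\prod_{l\ge L}\phi(d_l)\Big\}\Big].
\end{equation}
The expression in braces is nonnegative by \eqref{eq:super}. On $\{T\ge2\}\cap\mathcal B$, it is at least $\phi(T)-\phi(1)\phi(T-1)$.

Choose $A$ by Lemma~\ref{lem:set} with $n=N$. The first product in \eqref{eq:key} is then at least $2^{-V/\ell}$. Apply Lemma~\ref{lem:chain} and Jensen's inequality given $(S_j)$, and average. This gives
\[
\Dmar\ge c\,\rho\,2^{-8C_\beta}\,\ell^{-1-\nu/2}\,\tau^y .
\]
For $J\ge2$, the event that every $\bm x_j$ lies in the analogous set gives the analogue of \eqref{eq:key} for the labels $S_j$. Hence $\Dmar\ge c(1+\log J)^{-1-\nu^x/2}\tau^x$. Lemma~\ref{lem:tau} finishes the proof. \qed

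\subsection{Proof of Proposition~\ref{prp:gauss}(b)}
When $J=1$, the variable $\bm x_1$ is independent of $\bm y$ and has the same law in both models, so we may ignore it. Since $\Dmar\le C\Delta$, we may assume that $N$ is large. As $L\to\infty$, \eqref{eq:h} gives $\Delta\sim N^2\varrho^y_2$, while $\PP(T\ge3)\le N^3\varrho_3^y=o(\Delta)$. The two models agree on $\{T\le1\}$, so only $T=2$ matters.

\emph{Step 1: two inserted points.} Let $f>0$ and $g$ be densities. Insert a draw from $g$ at a uniformly random position in a sample of $n-1$ iid draws from $f$. The result has density $n^{-1}\sum_i(g/f)(\bm y_i)$ with respect to $f^{\otimes n}$. Split $g/f$ according to whether it exceeds $B$, and bound the variance of the smaller part. This shows that the distance from $f^{\otimes n}$ is at most
\begin{equation}\label{eq:insert}
\int_{\{g>Bf\}}g+\tfrac12\sqrt{B/n}.
\end{equation}

Condition on $T=2$ and on the first $L-1$ sticks and atoms. Let $R$ be the remaining mass, and let $f=(1-R)^{-1}\sum_{l<L}\omega_lF(\cdot\mid\theta_l)$. In either model, $\bm y$ consists of $N-2$ iid draws from $f$ with two points inserted at random. These points are independent given their atoms, and each of those atoms has law $H$. Using \eqref{eq:insert} twice with $B=\sqrt N$, both conditional laws are within $2\eta+CN^{-1/4}$ of $f^{\otimes N}$, where
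\[
\eta=\PP\big(F(\bm Y\mid\theta')>\sqrt N f(\bm Y)\bigm| f\big),\qquad \theta'\sim H,\quad \bm Y\sim F(\cdot\mid\theta').
\]
Given the sticks, $T=2$ has probability at most $N^2R^2/2$. Weighting by $R^2/\varrho_2^y$ makes the first $L-1$ sticks iid $\mathrm{Beta}(1,\beta+2)$. Writing $\tilde\E$ for expectation under this weighted law, we get
\[
\Dmar\le o(\Delta)+N^2\varrho_2^y\,\big(2\tilde\E\eta+CN^{-1/4}\big).
\]

\emph{Step 2: bounding $\tilde\E\eta$.} Let $k=\lceil(\log N)/32\rceil<L$, and write $|\bm v|_{\bm\Lambda}^2=\bm v^T\bm\Lambda\bm v$. Outside an event of probability $O(N^{-c})$, all $l\le k$ satisfy
\[
\omega_l\ge N^{-1/8},\qquad \det\bm\Lambda'\le N^{1/4}\det\bm\Lambda_l,\qquad |\bm\mu_l-\bm\mu_0|_{\bm\Lambda_l}\le\tfrac15\sqrt{\log N}.
\]
For the first inequality, use $\PP(u_l<N^{-1/16})\le CN^{-1/16}$ and Markov's inequality with $\tilde\E\prod_{l\le k}(1-u_l)^{-1}\le2^k$. For the second, a Wishart determinant has finite moments of small positive and negative orders. For the third, $\lambda_0|\bm\mu_l-\bm\mu_0|^2_{\bm\Lambda_l}$ is $\chi^2_p$.

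When these inequalities hold, $F(\bm Y\mid\theta')/f(\bm Y)\le N^{1/4}\exp(|\bm Y-\bm\mu_l|^2_{\bm\Lambda_l}/2)$ for every $l\le k$. So the event defining $\eta$ forces
\[
|\bm Y-\bm\mu_0|_{\bm\Lambda_l}>\tfrac12\sqrt{\log N}\qquad\text{for every }l\le k.
\]
By the second Wishart fact, $|\bm Y-\bm\mu_0|^2_{\bm\Lambda_l}=\chi_l\,|\bm Y-\bm\mu_0|^2_{\bm\Psi_0}$, where the $\chi_l$ are iid $\chi^2_{\nu_0}$ and independent of $\bm Y$. By the first fact, applied to each coordinate, $\PP(|\bm Y-\bm\mu_0|_{\bm\Psi_0}>s)\le Cs^{-\nu}$. Therefore
\[
\tilde\E\eta\le CN^{-c}+C(\log N)^{-\nu/2}\,\E\min_{l\le k}\chi_l^{\nu/2}.
\]
Finally, $\PP(\min_l\chi_l>s)$ is at most $\exp(-cks^{\nu_0/2})$ for $s\le1$, and at most $e^{-c(k-1)}\PP(\chi_1>s)$ for $s>1$. Integration bounds the last expectation by $Ck^{-\nu/\nu_0}$, which concludes the proof. \qed

\section{Proofs of the Results on Truncation Levels and Gamma Priors}
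Let $\mathcal O$ be the event that there are more than $K$ GCs or more than $L$ OCs, and let $\PP(\mathcal O)$ be its probability in the untruncated model. The truncated prior and posterior give no mass to $\mathcal O$. Hence
\begin{equation}\label{eq:over}
\min(\Dpr,\Dpost)\ge\PP(\mathcal O).
\end{equation}

\subsection{Proof of Proposition~\ref{prp:levels}}
(a) Apply \eqref{eq:chernoff} with $r$ so small that $(1+\epsilon)\alpha\log(1+r/\alpha)>r$, and choose $s$ in the same way for $\beta$. Then $\Delta\to0$, and Proposition~\ref{prp:main} applies.

(b) Suppose that $L\le(1-\epsilon)\beta\log N$. Put $\delta=\epsilon/4$ and $L'=\lfloor(1-2\delta)\beta\log N\rfloor$. The expected number of GCs is at most $\bar\alpha(1+\log N)$. So, with probability tending to one, the largest GC has at least $N/\log^2N$ observations.

The sticks of this GC are independent of its size. By the law of large numbers and a union bound, with probability tending to one,
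\[
\prod_{l\le L'}(1-u_l)\ge N^{-1+3\delta/2}\qquad\text{and}\qquad\min_{l\le L'}u_l\ge\log^{-2}N .
\]
Each label $l\le L'$ then has a binomial count in this GC with mean at least $N^{3\delta/2}/\log^4N$. Chebyshev's inequality and a union bound give
\begin{equation}\label{eq:occupied}
\PP(d_l\ge N^\delta\text{ for all }l\le L')\to1 .
\end{equation}
Since $L'>L$ for large $N$, we have $\PP(\mathcal O)\to1$, and \eqref{eq:over} applies.

For the Gaussian NAM, use \eqref{eq:key} with the set of Lemma~\ref{lem:set} for $n=N$. The first product is at least $2^{-L/\ell}\ge2^{-\beta}$, and $\phi(T)\ge1-1/(2\ell)$. On the event in \eqref{eq:occupied}, the second product is at most $(1-c_\delta/\ell)^{L'-L}$. This stays bounded away from one, because $L'-L\ge\epsilon\beta(\log N)/2-1$. Hence $\liminf\Dmar>0$.

If $K\le(1-\epsilon)\alpha\log J$, the same argument applies to the $J$ draws from $\bm\pi$, without the step that selects a GC.

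(c) If $\Gamma_1'$ is an independent standard exponential variable, then
\[
h_{\alpha,K}(J)=\PP(\Gamma_{K-1}\le\alpha\log J+\alpha\Gamma_1'/2).
\]
By the central limit theorem, $\Delta^x\to0$ exactly when $(K-\alpha\log J)/\sqrt{\log J}\to\infty$. By \eqref{eq:main}, it remains to study $\Delta^y$.

Put $\lambda=\log N$, $z=\sqrt{\kappa\log\lambda}$ and $s=z\sqrt{\beta/\lambda}$. Expanding the logarithm gives
\[
\log(N^s\varrho_s^y)=s\lambda-(L-1)\log(1+s/\beta)=-z^2/2+o(1).
\]
As in \eqref{eq:chernoff}, $\Delta^y\le(1+1/s)N^s\varrho^y_s\le C\lambda^{(1-\kappa)/2}$, which tends to zero for $\kappa>1$.

Now suppose that the groups have equal sizes and $\log J\ge\sqrt\lambda$. Keeping the indices $j\le e^{\sqrt\lambda}$ and the first term of \eqref{eq:h}, we get
\[
\sum_j\frac{h_{\beta,L}(N/j)}j\ge\sqrt\lambda\;\PP\big(\Gamma_{L-1}\le\beta\lambda-\beta\sqrt\lambda\big).
\]
Cram\'er's theorem \citep[Section XVI.7]{Feller} gives $\log\PP(\Gamma_k\le k-w\sqrt k)\sim-w^2/2$ when $w\to\infty$ and $w=o(k^{1/6})$. Here $k=L-1$ and $w\sim z$, so the right side is $\lambda^{(1-\kappa)/2+o(1)}$. For $\kappa<1$, this means that $\Delta^y=1$ eventually. \qed

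\subsection{Proof of Proposition~\ref{prp:gamma}}
(a) By convexity of the distance and \eqref{eq:simple},
\[
\Dmar\le\Dpr\le\binom J2\E\varrho_2^x+\binom N2\E\varrho_2^y .
\]
For the lower bound, given $\alpha$, truncation raises the probability that groups $1$ and $2$ share an atom by
\[
\PP(S_1\ne S_2,\ \min(S_1,S_2)\ge K\mid\alpha)=\frac{\alpha}{1+\alpha}\,\varrho_2^x\ge\Big(\frac\alpha{\alpha+2}\Big)^K .
\]
It raises the probability of $\{\bm x_1\in A,\ \bm x_2\in A\}$ by the same amount times the variance of $F^x(A\mid\theta)$ under $H^x$. In the Gaussian NAM, this variance is positive when $A$ is a half-space. The first two observations of group $1$ give the corresponding bounds with $\beta$ and $L$.

It remains to estimate $\E\{\alpha/(\alpha+2)\}^k$ for $\alpha\sim\mathrm{Gamma}(a,b)$. We have
\[
e^{-2k/\alpha}\le\Big(\frac{\alpha}{\alpha+2}\Big)^k\le e^{-2k/(\alpha+2)} .
\]
In the upper bound, the range $\alpha\le2$ contributes at most $e^{-k/2}$. For $\alpha>2$, substitute $s=\alpha+2$ and use $\alpha^{a-1}\le2s^{a-1}$. The expectation therefore has the order of
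\[
\int_0^\infty s^{a-1}e^{-bs-2k/s}\,ds=2(2k/b)^{a/2}\,\mathcal K_a\big(2\sqrt{2bk}\big),
\]
where the modified Bessel function satisfies $\mathcal K_a(x)\sim\sqrt{\pi/(2x)}\,e^{-x}$. This order is $k^{a/2-1/4}e^{-2\sqrt{2bk}}$. It is the same for $k=K-1$ and $k=K$, which proves (a).

(b) Let $\Dpr(\alpha,\beta)$ denote the error for fixed parameters. By \eqref{eq:over} and convexity,
\[
\E\,\PP(\mathcal O\mid\alpha,\beta)\le\Dpr\le\E\,\Dpr(\alpha,\beta).
\]
By the proof of Proposition~\ref{prp:levels}(a,b), both integrands converge to $\mathbf 1\{\alpha>\kappa^x\text{ or }\beta>\kappa^y\}$ whenever $\alpha\ne\kappa^x$ and $\beta\ne\kappa^y$. Dominated convergence gives the result. \qed

\end{document}
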